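\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ls}{\lesssim_*}
\newcommand{\ngl}{\mathrm{neg}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark*}{Remark}

\begin{document}

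\title{The energy scaling law for all stable wrinkled states\\ of a stretched annular film}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An annular sheet wrinkles when it is pulled hard enough at its inner edge. Bella and Kohn proved that its minimum energy exceeds the relaxed energy by an amount proportional to the thickness $h$. The states seen in experiments, however, need only be local minimizers. We prove, in the F\"oppl--von K\'arm\'an model, that the same scaling law holds for \emph{every stable equilibrium}, and more generally for equilibria of bounded Morse index. Nothing is assumed about the energy, the symmetry or the form of the solution. It follows that every stable state has wrinkles of mean wavelength and amplitude $h^{1/2}$. The proof uses no comparison deformation. We show instead that an equilibrium with too much energy carries enough hoop compression to buckle again, in spite of the stiffness that it gains from its own wrinkles.
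\end{abstract}

\section{Introduction}

Much of the mathematical theory of wrinkling concerns the ground state of a nonconvex energy. One identifies a relaxed problem and then asks how the minimum energy approaches the relaxed value $\mathcal E_0$ as the thickness $h$ tends to zero. For an annulus under radial tension, Bella and Kohn~\cite{BK} found the answer:
\begin{equation}\label{eq:BK}
 \mathcal E_0+C_1h\le \min E_h\le \mathcal E_0+C_2h .
\end{equation}

A real sheet has no means of finding the ground state. It comes to rest in a stable equilibrium, which may depend on the loading history. Bella and Kohn point this out, and they motivate~\eqref{eq:BK} by the expectation that such states also have low energy. They remark in closing that their analysis makes no use of the Euler--Lagrange equation of the unrelaxed problem.

In this paper we prove that expectation, with the optimal power of $h$, for the F\"oppl--von K\'arm\'an energy. Theorem~\ref{thm} says that
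\[
 \mathcal E_0+C_1h\le E_h(u,w)\le \mathcal E_0+C_2h
\]
for \emph{every} critical point $(u,w)$ with nonnegative second variation. This includes all local minimizers, however small the neighborhood in which they minimize. The theorem also gives the length scale of their wrinkles. Some stability assumption is needed, since the flat state is always a critical point and its excess energy is of order one.

\subsection{Context}

The law $h^{1/2}$ for the wavelength of tensional wrinkles is due to Cerda and Mahadevan~\cite{CM}. Davidovitch et al.~\cite{Dav} studied the annulus in the F\"oppl--von K\'arm\'an model, using an ansatz. The relaxed problem is tension field theory; see Pipkin~\cite{Pip}, Steigmann~\cite{Ste}, and Conti, Maggi and M\"uller~\cite{CMM}.

Work since~\cite{BK} has refined the description of the ground state. Bella~\cite{Be} characterized the prefactor of $h$ in a model problem, and Bella and Marziani~\cite{BM} found the corresponding $\Gamma$-limit. Marziani~\cite{Ma} has recently obtained the $\Gamma$-limit of $(E_h-\mathcal E_0)/h$ for the annulus, in the model we use (with Poisson ratio zero). These results describe deformations whose excess energy is already known to be $O(h)$. Conti's local estimates~\cite{Co} for the Kohn--M\"uller model~\cite{KM} likewise rely on global minimality.

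Critical points of plate energies have been studied for other purposes. M\"uller and Pakzad~\cite{MP} and Lewicka~\cite{Le} prove their convergence in the von K\'arm\'an regime, assuming an energy bound. Maddalena, Percivale and Tomarelli~\cite{MPT} study existence and oscillating equilibria. We know of no earlier wrinkling problem in which the scaling law has been proved for all local minimizers.

Our problem has an analogy in optimization. The energy is a convex function of $u$ and of the rank-one kernel $w(x)w(x')$. It is thus a low-rank factorization of a convex problem, in the sense of Burer and Monteiro~\cite{BuMo}. For such factorizations a dimension count can show that second-order critical points are optimal~\cite{BVB}, and we borrow that idea. Those theorems require the rank to be large compared with the square root of the number of constraints, so they do not apply here.

\subsection{The main idea}

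The equilibrium equations show that the excess energy is comparable to a weighted average of the hoop compression. So it suffices to show that a stable sheet supports only $O(h)$ of compression. For a flat sheet this is a buckling calculation. A wrinkled sheet, however, is a shell. A perturbation $\varphi$ of the deflection $w$ changes the metric at first order, and the second variation contains a positive term that measures this change. The term is largest when $\varphi$ resonates with $w$, that is, when the angular average of $w_\theta\varphi_\theta$ varies with the radius. It can then be far larger than the gain from buckling.

We work in thin sectors and treat the resonance according to its radial frequency. Low frequencies are removed by combining perturbations from many sectors, using a dimension count. The highest frequencies are made harmless by a good choice of the angular wavenumber. The intermediate range is the crux. There the equation for $w$ shows that the resonance is caused by radial oscillations of the hoop stress. These oscillations also offer $\varphi$ a way to lower the energy. We let $\varphi$ respond to them, and then reflect its response in a hyperplane determined by $w$. The reflection cancels the resonance and keeps part of the gain.

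The construction needs a rough bound on the stress. We obtain that bound from the same construction, by induction on the length scale. The tools are standard: a Calder\'on--Zygmund stopping time, Littlewood--Paley projections, and commutator estimates like those of paracontrolled calculus~\cite{GIP}.

Section~\ref{sec:model} introduces the model, and Section~\ref{sec:relax} compares an equilibrium with the relaxed solution. In Section~\ref{sec:main} we state the theorem and deduce it from an instability lemma, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:disc} discusses what remains open. The Appendix contains two elementary estimates.

We write $a\odot b$ for the symmetric tensor product and $e(u)$ for the symmetric gradient. Unmarked norms are $L^2$ norms. The constants $c$, $C$, and those implicit in $\lesssim$ and $\asymp$, depend only on the radii, the loads and the Poisson ratio, unless we say otherwise.

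\section{The model}\label{sec:model}

Let $\Omega=\{R_{in}<|x|<R_{out}\}\subset\R^2$ and $0<h\le1$. An in-plane displacement $u\in H^1(\Omega;\R^2)$ and a deflection $w\in H^2(\Omega)$ produce the stress
\[
 \sigma=\C\big(e(u)+\tfrac12\nabla w\otimes\nabla w\big),\qquad \C^{-1}\sigma=(1+\nu)\sigma-\nu(\operatorname{tr}\sigma)I,\qquad -1<\nu<1 .
\]
The energy is
\[
 E_h(u,w)=\frac12\int_\Omega\big(\C^{-1}\sigma:\sigma+h^2|\nabla^2w|^2\big)+T_{in}\int_{|x|=R_{in}}u\cdot e_r-T_{out}\int_{|x|=R_{out}}u\cdot e_r .
\]
We assume throughout that the loads are positive and that
\begin{equation}\label{eq:loads}
 \frac{2R_{out}^2}{R_{in}^2+R_{out}^2}<\frac{T_{in}}{T_{out}}<\frac{R_{out}}{R_{in}} .
\end{equation}
In this range the relaxed solution has both a wrinkled and a taut region~\cite{Dav,Ma}.

An \emph{equilibrium} is a critical point of $E_h$. Its second variation is
\begin{gather*}
 H(v,\varphi)=Q(\varphi,\varphi)+\int_\Omega\C\big(e(v)+\nabla w\odot\nabla\varphi\big):\big(e(v)+\nabla w\odot\nabla\varphi\big),\\
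 Q(\varphi,\varphi')=\int_\Omega\sigma:\nabla\varphi\otimes\nabla\varphi'+h^2\nabla^2\varphi:\nabla^2\varphi' .
\end{gather*}
The \emph{index} is the largest dimension of a subspace of $H^1\times H^2$ on which $H$ is negative definite. An equilibrium is \emph{stable} if its index is zero.

Let $\Sp$ be the space of symmetric fields $\varsigma\in L^2(\Omega)$ with $\int\varsigma:e(v)=0$ for all $v\in H^1$. By Korn's inequality the symmetric gradients form a closed subspace of $L^2$, with annihilator $\Sp$. Minimizing in $v$ therefore gives a linear map $\varphi\mapsto v$ for which
\begin{equation}\label{eq:hess}
 H(v,\varphi)\le Q(\varphi,\varphi)+C_0\sup_{\varsigma\in\Sp,\ \|\varsigma\|\le1}\Big(\int_\Omega\varsigma:\nabla w\otimes\nabla\varphi\Big)^2 .
\end{equation}
We always extend $\varsigma\in\Sp$ by zero, which makes it divergence free in $\R^2$. In terms of
\[
 \pp=\varsigma_{\theta\theta}/r,\qquad \sh=\varsigma_{r\theta},\qquad \nn=r\varsigma_{rr},
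\]
this means that, in the sense of distributions on $\{r>0\}$,
\begin{equation}\label{eq:div}
 \pp_\theta+r^{-2}(r^2\sh)_r=0,\qquad \sh_\theta+\nn_r=r\pp .
\end{equation}

\section{The relaxed problem}\label{sec:relax}

\subsection{The relaxed stress and the excess energy}

Put $T=T_{in}R_{in}$. By~\eqref{eq:loads} there is a unique $L\in(R_{in},R_{out})$ with $\frac T{2L}(1+L^2/R_{out}^2)=T_{out}$. The relaxed stress $\sigma_0$ is diagonal in polar coordinates, with
\[
 (\sigma_{0,rr},\sigma_{0,\theta\theta})=\Big(\frac Tr,\,0\Big)\quad(r<L),\qquad
 (\sigma_{0,rr},\sigma_{0,\theta\theta})=\frac T{2L}\Big(1+\frac{L^2}{r^2},\,1-\frac{L^2}{r^2}\Big)\quad(r>L).
\]
It is nonnegative and balances the loads. A direct computation gives
\begin{equation}\label{eq:strain0}
 \C^{-1}\sigma_0=e(u_0)+\frac Tr\log_+(L/r)\,e_\theta\otimes e_\theta ,
\end{equation}
where $u_0=T(\log(r/L)-\nu)e_r$ for $r<L$ and $u_0=r(\sigma_{0,\theta\theta}-\nu\sigma_{0,rr})e_r$ for $r>L$. The relaxed energy is $\mathcal E_0=-\frac12\int\C^{-1}\sigma_0:\sigma_0$. Let $\sigma'=\sigma-\sigma_0$. The load terms equal $-\int\sigma_0:e(u)$, so completing the square gives
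\begin{equation}\label{eq:excess}
 E_h(u,w)-\mathcal E_0=\frac12\int_\Omega\C^{-1}\sigma':\sigma'+\sigma_0:\nabla w\otimes\nabla w+h^2|\nabla^2w|^2 .
\end{equation}
Note that $\sigma_0:\nabla w\otimes\nabla w$ controls $w_r^2$ everywhere, and controls $w_\theta^2$ for $r\ge L':=(L+R_{out})/2$.

From now on $\pp,\sh,\nn$ refer to $\sigma'$. We set
\[
 \en=|\sigma'|^2+\sigma_0:\nabla w\otimes\nabla w+h^2|\nabla^2w|^2+hw_\theta^2,\qquad \X=h+\iint\en\ud r\ud\theta .
\]
Radial integrals of $\en$ and of derivatives of $w$ are understood to be restricted to $(R_{in},R_{out})$.

\subsection{First properties of equilibria}

The equilibrium equations are
\begin{equation}\label{eq:EL}
 \sigma'\in\Sp,\qquad Q(w,\varphi)=0\quad\text{for all }\varphi\in H^2(\Omega).
\end{equation}

\begin{lemma}\label{lm:mass}
Let $0<\delta\le1$, and let $\bar e$ be the mean of $\int(|\sigma'|^2+\sigma_0:\nabla w\otimes\nabla w)\ud r$ over $|\theta-\theta_0|<2\delta$. Then, for every $(u,w)$,
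\[
 \fint_{|\theta-\theta_0|<\delta}\int w_\theta^2\ud r\ud\theta\lesssim1+\delta^{-2}(\bar e^{1/2}+\bar e),\qquad\text{and}\qquad \|\nabla w\|^2\ge c-C\|\sigma'\| .
\]
\end{lemma}

\begin{proof}
Fix a smooth $f(r)$ with $f=f'=0$ at $R_{in}$ and $R_{out}$ and with $f''\ge1$ on $[R_{in},L']$. For smooth $\zeta(\theta)$, the field $\varsigma=\operatorname{cof}\nabla^2(f\zeta^2)$ lies in $\Sp$ and has $\varsigma_{\theta\theta}=f''\zeta^2$. By~\eqref{eq:strain0},
\[
 \frac12\int_\Omega\varsigma:\nabla w\otimes\nabla w=\int_\Omega\varsigma:\C^{-1}\sigma'+T\iint f''\zeta^2\log_+(L/r)\ud r\ud\theta .
\]
The choice $\zeta=1$ gives the second claim. For the first, let $\zeta$ be a cutoff between the two arcs. Then $|\varsigma_{r\theta}|\lesssim\zeta/\delta$ and $|\varsigma_{rr}|\lesssim\delta^{-2}$. Hence $I=\iint\zeta^2w_\theta^2$ satisfies $I\lesssim\delta+\delta^{-1}(\bar e^{1/2}+\bar e)+(\bar e I/\delta)^{1/2}$.
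\end{proof}

\begin{lemma}\label{lm:identity}
Every equilibrium satisfies $\X+\|\nabla w\|\lesssim1$ and
\begin{equation}\label{eq:identity}
 \X\le Ch-C'\iint\pp\;r\log_+(L/r)\ud r\ud\theta ,
\end{equation}
where $C'>0$ depends only on the data. The double integral is nonpositive.
\end{lemma}

\begin{proof}
By~\eqref{eq:EL} we have $\int\sigma':\C^{-1}\sigma=\frac12\int\sigma':\nabla w\otimes\nabla w$ and $Q(w,w)=0$. Together with~\eqref{eq:strain0}, this gives
\[
 \int_\Omega\C^{-1}\sigma':\sigma'+\tfrac12\sigma_0:\nabla w\otimes\nabla w+\tfrac12h^2|\nabla^2w|^2=-T\iint\pp\;r\log_+(L/r)\ud r\ud\theta .
\]
The right side is at most $C\|\sigma'\|$, so both sides are bounded. Lemma~\ref{lm:mass} then bounds $\|\nabla w\|$, and~\eqref{eq:identity} follows.
\end{proof}

We need one soft consequence of stability before starting the quantitative argument. It is a version of the classical principle that a stable membrane carries no compression~\cite{Ste}.

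\begin{lemma}\label{lm:soft}
For each $m$, we have $\X\to0$ as $h\to0$, uniformly over equilibria of index at most $m$.
\end{lemma}

\begin{proof}
Take a sequence of such equilibria with $h\to0$, normalized by $\int w=0$. Along a subsequence, $\sigma\rightharpoonup\bar\sigma$ in $L^2$ and $w\to\bar w$ in $L^2$, with $\bar w\in H^1$. By~\eqref{eq:identity} it suffices to prove $\bar\sigma\ge0$.

Suppose not. Choose $m+1$ Lebesgue points $z$ of $\bar\sigma$ at which $\bar\sigma(z)$ has a negative eigenvalue and $\bar w$ is differentiable in the $L^2$ sense; almost every point has the latter property~\cite[Section 6.1]{EG}. At each $z$, let $A_z$ be the affine approximation of $\bar w$, and choose $\varphi_0\in C_c^\infty(\R^2)$ with $\int\bar\sigma(z):\nabla\varphi_0\otimes\nabla\varphi_0<0$. Put
\[
 \varphi=t\varphi_0((x-z)/t),\qquad v=-(w-A_z)\nabla\varphi-\varphi\nabla A_z .
\]
Then $e(v)+\nabla w\odot\nabla\varphi=-(w-A_z)\nabla^2\varphi$. If we let first $h\to0$ and then $t\to0$, the quantity $t^{-2}H(v,\varphi)$ tends to $\int\bar\sigma(z):\nabla\varphi_0\otimes\nabla\varphi_0<0$. The $m+1$ perturbations have disjoint supports, which contradicts the bound on the index.
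\end{proof}

\section{The scaling law}\label{sec:main}

\begin{theorem}\label{thm}
Assume~\eqref{eq:loads}, and let $m\ge0$. There are constants $0<C_1<C_2$, depending only on $m$, the radii, the loads and $\nu$, such that for all $0<h\le1$ every equilibrium of index at most $m$ satisfies
\begin{equation}\label{eq:main}
 \mathcal E_0+C_1h\le E_h(u,w)\le\mathcal E_0+C_2h .
\end{equation}
Moreover, if $h$ is small and $w$ has mean zero, then, with constants of the same kind,
\begin{equation}\label{eq:scales}
 \|\sigma-\sigma_0\|\lesssim h^{1/2},\qquad \|w\|\asymp h^{1/2},\qquad\|\nabla w\|\asymp1,\qquad\|\nabla^2w\|\asymp h^{-1/2}.
\end{equation}
\end{theorem}

\begin{remark*}
A global minimizer exists, by~\eqref{eq:excess} and the direct method, and it is stable. So the theorem is not vacuous. It also yields the upper bound in~\eqref{eq:BK} for this model without constructing a cascade of wrinkles.
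\end{remark*}

\subsection{The lower bound}

The lower bound is known (see~\cite{BK,Ma}), and we include the short argument. Let $w$ have mean zero. The Poincar\'e inequality on $\{r>L'\}$, followed by integration along rays, gives $\|w\|^2\lesssim E_h-\mathcal E_0$. By interpolation and~\eqref{eq:excess},
\begin{equation}\label{eq:interp}
 \|\nabla w\|^2\lesssim\|w\|\,\|\nabla^2w\|+\|w\|^2\lesssim(E_h-\mathcal E_0)/h .
\end{equation}
If $E_h-\mathcal E_0$ is smaller than a suitable constant, then $\|\nabla w\|\gtrsim1$ by Lemma~\ref{lm:mass}. This proves the lower bound.

The upper bound in~\eqref{eq:main} gives $\|\sigma'\|+\|w\|\lesssim h^{1/2}$ and $\|\nabla^2w\|\lesssim h^{-1/2}$. The rest of~\eqref{eq:scales} then follows from~\eqref{eq:interp}. It remains to prove that $\X\lesssim h$.

\subsection{A criterion for instability}

For an interval $J=[r_0-\ell,r_0+\ell]$ we call $\ell$ its \emph{size} and put $J^+=[r_0-4\ell,r_0+4\ell]$. We say that $J$ is \emph{admissible} if $\ell\le1$ and $J^+\subset(R_{in}/2,L)$. Such an interval may reach into the hole, where $\pp=0$. Define
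\[
 \W(J)=\{\psi\in C^2(\R):\ \psi\ge0,\ \supp\psi\subset J,\ |\psi''|\le\ell^{-2}\},\qquad \Pp_\psi(\theta)=\int\pp(r,\theta)\psi(r)\ud r .
\]
Thus $-\Pp_\psi$ measures the hoop compression along a ray.

By~\eqref{eq:div}, $\Pp_\psi''=\int(r\pp\psi_1+\nn\psi_1')\ud r$ with $\psi_1=r^2(\psi/r^2)'$. In particular $\Pp_\psi$ is $C^1$. If $E$ is the mean of $\int_{J^+}\en\ud r$ over $|\theta-\theta_0|<\delta$, then on that arc
\begin{equation}\label{eq:taylor}
 |\Pp_\psi(\theta)-\Pp_\psi(\theta_0)-\Pp_\psi'(\theta_0)(\theta-\theta_0)|\lesssim\delta^2\ell^{-3/2}E^{1/2}.
\end{equation}
Averaging over the arc gives
\begin{equation}\label{eq:apriori}
 |\Pp_\psi(\theta_0)|\lesssim(\ell^{1/2}+\delta^2\ell^{-3/2})E^{1/2}.
\end{equation}

The following lemma is the heart of the paper.

\begin{lemma}\label{lm:key}
There is an absolute constant $\gamma\in(0,1/100)$ with the following property. For every $\eta\in(0,1]$ and $m\ge0$ there are $A\ge1$ and $s_0\in(0,1)$ for which the statement below holds.

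Consider an equilibrium, an admissible interval $J$ of size $\ell$, and a weight $\psi\in\W(J)$. Let $S\ge Ah$ be such that $s:=S/\ell\le s_0$, and let $\Theta$ be an arc with $|\Theta|\ge\ell s^{0.28}$. Write $\langle f\rangle=\fint_\Theta\int_{J^+}f\ud r\ud\theta$, and suppose that
\begin{enumerate}
\item[(a)] $\Pp_\psi\le-S$ on $\Theta$;
\item[(b)] $\langle\en\rangle\le S/\eta$;
\item[(c)] $\ell\langle w_\theta^2\rangle\le s^{-\gamma}$ and $\min\{\ell^{-1}\langle w_\theta^2\rangle,\ S\langle w_{\theta\theta}^2\rangle\}\le s^{-\gamma}$;
\item[(d)] there is a function $\B\ge0$ with $\fint_\Theta\B\le Ss^{-\gamma}$ such that $\Pp_\phi\ge-\B$ on $\Theta$ whenever $\phi\in\W(J')$ and $J'\subset J$ has size at least $S$.
\end{enumerate}
Then the index of the equilibrium exceeds $m$.
\end{lemma}

Two features matter. The energy in (b) may be any fixed multiple of the compression in (a). Conditions (c) and (d) allow a loss of a small power of $s$. We postpone the proof to Section~\ref{sec:proof}.

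\subsection{Compression along a ray}

Our first use of Lemma~\ref{lm:key} is to establish its own hypothesis (d). Put $\delta(t)=t^{3/4}h^{1/4}$ and
\[
 E_t(J,\theta)=\fint_{|\theta'-\theta|<\delta(t)}\int_{J^+}\en\ud r\ud\theta' .
\]
Given $A_1\ge1$ and $\beta\in(0,1]$, consider the following property of an admissible interval $J$ of size $\ell\ge h$:
\begin{equation}\label{eq:H}
 \psi\in\W(J)\ \text{ and }\ E_\ell(J,\theta)\le\beta h\quad\Longrightarrow\quad\Pp_\psi(\theta)\ge-A_1h .
\end{equation}
We call the numbers $h,2h,4h,\dots$ dyadic.

\begin{lemma}\label{lm:CZ}
Let $J$ be admissible of size $\ell$, and let $t_0\le\ell/4$ be dyadic. Suppose that~\eqref{eq:H} holds for all admissible intervals with size in $[h,t_0]$. If $J'\subset J$ has size at least $h$ and $\phi\in\W(J')$, then
\begin{equation}\label{eq:CZ}
 -\Pp_\phi(\theta)\le\B(\theta):=CA_1\Big(\frac{h\ell}{t_0}+\frac1\beta\sum_{t\le t_0\ \mathrm{dyadic}}E_t(J,\theta)\Big).
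\end{equation}
\end{lemma}

\begin{proof}
For each dyadic $t\le t_0$, consider the intervals $I=[t(i-1),t(i+1)]$, $i\in\mathbb Z$, that meet $J$. Take a subordinate partition of unity $\chi_I$ at scale $t$. These intervals satisfy $I^+\subset J^+$. Call $I$ bad if $E_t(I,\theta)>\beta h$, and good otherwise. By bounded overlap there are at most $CE_t(J,\theta)/(\beta h)$ bad intervals of size $t$. Let $\chi_t$ be the sum of the $\chi_I$ over these.

Let $t_1$ be the largest dyadic number not exceeding $t_0$ or the size of $J'$. Then
\[
 \phi=\sum_{t\le t_1}\ \sum_{I\text{ good, size }t}\phi\,\chi_{t_1}\cdots\chi_{2t}\,\chi_I+\sum_{I\text{ bad, size }h}\phi\,\chi_{t_1}\cdots\chi_{2h}\,\chi_I ,
\]
where empty products equal one. Each term lies in $C\W(I)$, because the derivatives of the factors form geometric sums.

The first sum has at most $C\ell/t_0$ nonzero terms with $t=t_1$. For $t<t_1$ it has at most $C$ nonzero terms for each bad interval of size $2t$. We apply~\eqref{eq:H} to all of these. By~\eqref{eq:apriori}, each term of the second sum contributes at most $C(hE_h(I,\theta))^{1/2}\le CE_h(I,\theta)/\beta$.
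\end{proof}

\begin{lemma}\label{lm:ray}
For every $m$ there are $A_1$ and $\beta$ such that, for every equilibrium of index at most $m$, property~\eqref{eq:H} holds for all admissible intervals of size at least $h$.
\end{lemma}

\begin{proof}
Take $A$ and $s_0$ from Lemma~\ref{lm:key} with $\eta=1$. We fix a large $A_1\ge2A$ and then a small $\beta$. Arguing by induction on the size, suppose that~\eqref{eq:H} holds for sizes up to $\ell/4$ but fails for $J,\psi,\theta_0$, where $J$ has size $\ell$.

By~\eqref{eq:apriori}, $A_1h\lesssim(\ell\beta h)^{1/2}$. Put $S=A_1h/2$. Then $s=S/\ell\lesssim\beta/A_1$, so the choice of $\beta$ makes $s$ as small as we wish in terms of $A_1$.

The right side of~\eqref{eq:taylor} with $\delta=\delta(\ell)$ is $O(h)$. Hence (a) holds on one of the two arcs $\Theta$ of length $\delta(\ell)/2$ that end at $\theta_0$. For small $s$ we have $|\Theta|=\frac12\ell(2s/A_1)^{1/4}\ge\ell s^{0.28}$.

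Next, $\langle\en\rangle\le4\beta h$, which gives (b). Since $w_{\theta\theta}^2\lesssim|\nabla^2w|^2+w_r^2$, it also gives $\langle w_\theta^2\rangle\lesssim1$ and $S\langle w_{\theta\theta}^2\rangle\lesssim A_1$. This proves (c).

Finally, apply Lemma~\ref{lm:CZ} with $\ell/8<t_0\le\ell/4$. Since $\delta(t_0)\le\delta(\ell)/2$, we have $\fint_\Theta E_t(J,\cdot)\lesssim\beta h$ for $t\le t_0$. So $\fint_\Theta\B\lesssim S\log(A_1/s)$, which gives (d). Lemma~\ref{lm:key} now contradicts the bound on the index.
\end{proof}

\subsection{The upper bound}

Fix $m$, and fix $A_1$ and $\beta$ as in Lemma~\ref{lm:ray}. Constants may now depend on $m$. Let $\eta>0$ be small. By Lemmas~\ref{lm:identity} and~\ref{lm:soft}, it suffices to prove $\X\lesssim h$ when $\X$ is as small as we wish in terms of $\eta$.

A Whitney partition of unity toward $r=L$ gives
\begin{equation}\label{eq:whitney}
 r\log(L/r)=C\sum_i\ell_i\psi_i(r)\quad\text{on }(R_{in},L),\qquad\psi_i\in\W(J_i).
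\end{equation}
Here the $J_i$ are admissible intervals of size $\ell_i$, and $\sum_{\ell_i\le t}\ell_i\lesssim t$ for all $t>0$. We estimate $\int-\Pp_\psi\ud\theta$ for one such $\psi$, supported in $J$ of size $\ell$.

\smallskip
\noindent{\bf Step 1:} For every $\ell$,
\begin{equation}\label{eq:log}
 \int-\Pp_\psi\ud\theta\lesssim\X\log(1/\X).
\end{equation}
If $\ell<4h$, the Cauchy--Schwarz inequality bounds the left side by $C(h\X)^{1/2}\le C\X$. Otherwise we integrate~\eqref{eq:CZ} in $\theta$, taking for $t_0$ the largest dyadic number not exceeding $\max\{h,\ell h/(4\X)\}$. Then $h\ell/t_0\lesssim\X$, and the sum has $O(\log(1/\X))$ terms, each with integral at most $\X$.

\smallskip
\noindent{\bf Step 2:} Suppose now that $\ell\ge\X^{\gamma/20}$. We claim that for a small $c_1$ and a large $A_2=A_2(\eta)$ the following holds. If $S:=-\frac12\Pp_\psi(\theta_0)\ge A_2h$ and $\delta:=c_1\eta^{1/4}\ell^{3/4}S^{1/4}$, then
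\begin{equation}\label{eq:dich}
 \fint_{|\theta-\theta_0|<2\delta}\int\en\ud r\ud\theta>\frac S{4\eta}.
\end{equation}

Assume the contrary. We check the hypotheses of Lemma~\ref{lm:key}. By~\eqref{eq:apriori} on an arc of unit length, $S\lesssim\ell^{-3/2}\X^{1/2}$. Hence $s\le\X^{1/4}$ is small and $\ell^{-5/2}\le s^{-\gamma/2}$.

By~\eqref{eq:taylor} and the choice of $c_1$, (a) holds on an arc $\Theta$ of length $\delta$ ending at $\theta_0$. Clearly $\delta\ge\ell s^{0.28}$, and (b) holds. Lemma~\ref{lm:mass} gives $\ell^{-1}\langle w_\theta^2\rangle\lesssim\eta^{-1}\ell^{-5/2}$, which proves (c).

For (d), use Lemma~\ref{lm:CZ} with $\ell h/(2S)<t_0\le\ell h/S$. If $A_2$ is large, then $t_0\le\ell/4$ and $\delta(t_0)\le\ell^{3/4}S^{1/4}h/S\le\delta$. Therefore $\fint_\Theta\B\lesssim\eta^{-1}S\log(1/s)$. So the index exceeds $m$, a contradiction.

\smallskip
\noindent{\bf Step 3:} Still assuming $\ell\ge\X^{\gamma/20}$, choose $\theta_1$ where $-\Pp_\psi$ is largest. If this value is at least $2A_2h$, define $S_1,\delta_1$ as in Step~2 and remove the open arc $I_1=\{|\theta-\theta_1|<2\delta_1\}$. Repeat on the remaining set, until $-\Pp_\psi<2A_2h$ there.

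The $\delta_i$ are nonincreasing and bounded below, so the process stops. No arc contains the center of another, so each point lies in at most two arcs. By~\eqref{eq:dich},
\begin{equation}\label{eq:nolog}
 \int-\Pp_\psi\ud\theta\le4\pi A_2h+\sum_i2S_i|I_i|\le4\pi A_2h+16\eta\X .
\end{equation}

\noindent{\bf Step 4:} Insert~\eqref{eq:whitney} into~\eqref{eq:identity}. Using~\eqref{eq:nolog} for $\ell_i\ge\X^{\gamma/20}$ and~\eqref{eq:log} for the other terms, we find
\[
 \X\le C\big(A_2(\eta)h+\eta\X+\X^{1+\gamma/20}\log(1/\X)\big),
\]
with $C$ independent of $\eta$. Choose $\eta$ with $C\eta\le1/4$. For small $\X$ the last two terms can be absorbed, so $\X\lesssim h$. This proves Theorem~\ref{thm}, apart from Lemma~\ref{lm:key}.

\section{Proof of Lemma~\ref{lm:key}}\label{sec:proof}

We construct one perturbation in each of many thin sectors, and then show that $H$ is negative on a large subspace of their span.

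Fix $g\in C_c^\infty(0,1)$ with $\int g'^2=1$, and put $g_i=g(\cdot-i+1)$. We fix an integer $N\ge16$, depending only on $g$, such that every $f\in H^2(0,N)$ satisfies
\begin{equation}\label{eq:N}
 \max_{1\le i\le N}\|fg_i''\|_{H^2}^2\le\frac1{24}\sum_{i=1}^N\|fg_i''\|^2+C\|f''\|^2 .
\end{equation}
This is possible because, for affine $f$, the left side is at most $C_g\max f^2$ and the sum is at least $c_gN\max f^2$. A general $f$ differs from an affine function by $C\|f''\|$ in $H^2$.

Large parameters $K_0$, $M$ and $M_1$ will be chosen in Step~7, in this order. We then set $A=4^{M_1}K_0$, and we choose $s_0$ last. Constants in $\lesssim$ do not depend on these parameters or on $\eta$.

Step~1 introduces a quantity $q$ that tends to infinity as $s\to0$. We write $X\ls X'$, or $X=O_*(X')$, if $|X|\le C_*q^{C\gamma}X'$. Here $C$ is absolute and $C_*$ may depend on all the parameters. The symbol $\ngl$ denotes a \emph{negligible} quantity, meaning one that is $O_*(q^{-1/150})$. We take $\gamma$ so small that each of the finitely many negligible quantities below tends to zero. Factors of $\log q$ are absorbed by $\ls$.

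\medskip
\noindent{\bf Step 1: Rescaling and choice of sectors.}
For $K\in\{4K_0,4^2K_0,\dots,4^{M_1}K_0\}$, put
\[
 q=(K/s)^{1/2},\qquad\eps=1/q,\qquad k=q/\ell,\qquad\Lambda=K/\eta .
\]
We use the variables $x=(r-r_0)/\ell\in(-4,4)$ and $Y=k\theta$, and write
\[
 W=kw,\qquad\Phi=k\varphi,\qquad(\pp,\sh,\nn)=(\eps^2p,\ \eps\tau,\ \rho).
\]
The components of a general $\varsigma\in\Sp$ are rescaled in the same way. Equations~\eqref{eq:div} become
\begin{equation}\label{eq:divr}
 p_Y+\tau_x=-2\ell\tau/r,\qquad\tau_Y+\rho_x=\eps^2\ell rp .
\end{equation}
We divide all energies by $\eps^2\ell/k$. Then $\int\varsigma:\nabla\varphi\otimes\nabla\varphi'$ becomes
\[
 \T(\varsigma;\Phi,\Phi')=\iint\rho\Phi_x\Phi'_x+\tau(\Phi_x\Phi'_Y+\Phi_Y\Phi'_x)+p\Phi_Y\Phi'_Y\ud x\ud Y .
\]
Since $r<L$, the form $Q$ becomes
\[
 Q(\Phi,\Phi')=\T(\sigma';\Phi,\Phi')+\iint_{r>R_{in}}T\Phi_x\Phi'_x+b^2r\,\D\Phi:\D\Phi' .
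\]
Here $b=hK/S\le1$, and $\D\Phi=k^{-1}\nabla^2\varphi$ satisfies
\[
 |\D\Phi|\lesssim|\Phi_{YY}|+\eps|\Phi_{xY}|+\eps^2|\Phi_{xx}|+\eps|\Phi_Y|+\eps^2|\Phi_x| .
\]
The rescaled $\|\varsigma\|^2$ controls $\iint(\eps^2p^2+\tau^2+\eps^{-2}\rho^2)$. We give $\Sp$ this rescaled norm, so that~\eqref{eq:hess} reads
\begin{equation}\label{eq:hessr}
 H\le Q(\Phi,\Phi)+C_0\|\T(\cdot\,;W,\Phi)\|_{\Sp^*}^2 .
\end{equation}

By (a), $J$ meets $(R_{in},L)$. So the part of $(-4,4)$ where $r>R_{in}$ has length at least $3$. We extend $W$ from this part to all $x\in\R$, making it independent of $x$ on each side. Let $W^{lo}$ be its mollification in $x$ by an even kernel at scale $\eps$, and let $W^{hi}=W-W^{lo}$. For each $Y$,
\[
 \int\eps^{-2}|W^{hi}|^2+\eps^2|W^{lo}_{xx}|^2\ud x\lesssim\int\min\{\eps|\xi|,(\eps|\xi|)^{-1}\}^2|\widehat{W_x}|^2\ud\xi .
\]
The multipliers on the right have a bounded sum over our $M_1$ values of $\eps$. Also $\fint\!\int W_x^2=(K/S)\langle w_r^2\rangle$. By (b), we can therefore fix $K$ so that the mean of the left side over the arc is at most $C\Lambda/M_1$.

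Divide the arc into strips of width $N$ in $Y$. Their number is at least $c_*q^{0.44}$. On a given strip, which we translate to $0<Y<N$, write
\[
 W=W^\flat+V,
\]
where $W^\flat(x,\cdot)$ is the $L^2(0,N)$-projection of $W(x,\cdot)$ onto affine functions. From now on norms refer to the strip. By (b)--(d) and Chebyshev's inequality, at least half of the strips satisfy
\begin{gather}
 \|W_x\|^2+\eps^2\|p\|^2+\|\tau\|^2+\eps^{-2}\|\rho\|^2+b^2\|\D W\|^2\lesssim\Lambda,\label{eq:g1}\\
 \omega:=\eps^{-2}\|W^{hi}\|^2+\eps^2\|W^{lo}_{xx}\|^2\lesssim\Lambda/M_1,\label{eq:g2}\\
 \|V\|_{L^\infty_xL^2_Y}+\ell\|W^\flat_Y\|_{L^\infty}\ls1,\qquad\int_0^N(K/S)\B\ud Y\le C_*q^{2\gamma}.\label{eq:g3}
\end{gather}
Here $\D W$ is taken only where $r>R_{in}$. For~\eqref{eq:g3} we used (c) and the Poincar\'e inequality in $Y$ to get $L^2$ bounds, and then the bound on $W_x$ to make them uniform in $x$. We call these strips good.

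Set
\[
 n_0=q^{0.38},\qquad n_1=\lceil q^{0.4}\rceil .
\]
Some run of $n_1$ consecutive strips contains at least $n_1/4$ good ones. Until Step~8 we work in a single good strip.

\medskip
\noindent{\bf Step 2: A primitive of the hoop stress.}
Regard $\psi$ as a function of $x\in[-1,1]$. Then $\psi\le1$, $|\psi''|\le1$ and $\psi'^2\le2\psi$. Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. With $d=q^{-6\gamma}$, put
\[
 a=\psi^{1/2}\vartheta(\psi/d),\qquad\zeta_1=\vartheta(4\psi/d),\qquad\zeta=\vartheta(8\psi/d).
\]
Then $a\le1$ and $|a'|\lesssim1$, and all three functions are $O_*(1)$ in $C^2$. Moreover $\zeta=1$ on $\supp\zeta_1$, and $\zeta_1=1$ within distance $cd^{1/2}$ of $\supp a$.

The function $\psi-a^2$ is nonnegative, is at most $2d$, and has bounded second derivative. It is therefore a sum of $O(d^{-1/2})$ functions, each equal to $Cd$ times a weight as in (d). So (a), (d) and~\eqref{eq:g3} give
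\begin{equation}\label{eq:neg}
 \iint pa^2g_i'^2\le-K+C_*q^{-\gamma}\qquad(1\le i\le N).
\end{equation}

Let $\chi$ be a smooth step from $1$ to $0$, of width $s$, located at a point $x$. Decompose $\psi\chi$ and $\psi(1-\chi)$ dyadically in the distance from $x$. Each is a sum of $O(\log(1/s))$ bounded multiples of weights as in (d). So the integrals of $p\psi\chi$ and of $p\psi(1-\chi)$ are both at least $-C(K/S)\B\log(1/s)$. Their sum is negative by (a), so both are also bounded above. Replacing $\chi$ by a sharp step costs $Cs^{1/2}\|p\|\ls1$ in $L^1_Y$. Hence $\int_{-4}^x\psi p$ is $O_*(1)$ in $L^\infty_xL^1_Y$. Integrating by parts against $\zeta/\psi$, we see that
\[
 P(x,Y):=\int_{-4}^x\zeta p\ud x'\qquad\text{satisfies}\qquad\|P\|_{L^\infty_xL^1_Y}\ls1 .
\]

By~\eqref{eq:divr},
\begin{equation}\label{eq:P}
 P_x=\zeta p,\qquad P_Y=-\zeta\tau+\tau^\natural,\qquad\tau^\natural:=\int_{-4}^x(\zeta'-2\ell\zeta/r)\tau\ud x' ,
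\end{equation}
and $\tau^\natural$ is $O_*(1)$ in $H^1_xL^2_Y$. Differentiating again, and using~\eqref{eq:divr} and~\eqref{eq:g1}, gives
\begin{equation}\label{eq:PYY}
 \|(aP)_{YY}-(a\rho)_x\|\ls\eps .
\end{equation}
Finally, the inequality $\|P\|_{L^2_Y}\lesssim\|P\|_{L^1_Y}^{2/3}\|P\|_{H^1_Y}^{1/3}$ yields
\begin{equation}\label{eq:P6}
 \|P\|_{L^6_xL^2_Y}\ls1 .
\end{equation}

\medskip
\noindent{\bf Step 3: Notation and an identity.}
Let $\Hh=H^2_0(0,N)$, with $\langle f,f'\rangle=\int(ff'+f_{YY}f'_{YY})\ud Y$ and norm $|\cdot|_\Hh$. The $L^2(0,N)$ norm is denoted by $|\cdot|$, and its inner product by $(\cdot,\cdot)$. Fix $\zeta_2\in C_c^\infty(-4,4)$ equal to $1$ on $[-1,1]$. Define $G(x)\in\Hh$ by
\[
 \langle G(x),f\rangle=\zeta_2(x)\int_0^NVf_{YY}\ud Y\qquad(f\in\Hh).
\]
The map $f\mapsto f_{YY}$ is an isomorphism from $\Hh$ onto the orthogonal complement of the affine functions. So $|G|_\Hh\asymp|V|$ for $|x|\le1$. Also $G$ is $O_*(1)$ in $H^1_x\Hh$.

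We regard $(-4,4)$ as a circle. Let $\xi_j$ run over the powers of two in $[n_0,q/M]$. Choose smooth, even Littlewood--Paley multipliers $\Pi_j$ in $x$, supported in $\xi_j/2\le|\xi|\le2\xi_j$, such that
\[
 \Pi_{low}+\sum_j\Pi_j^2+\Pi_{top}=1 .
\]
All symbols take values in $[0,1]$. The symbol of $\Pi_{low}$ is supported in $|\xi|\le2n_0$, and that of $\Pi_{top}$ in $|\xi|\ge q/(2M)$. Put
\begin{equation}\label{eq:mu}
 \mu_j=\xi_j^{-5/6}+\eps\xi_j^{1/2},\qquad\text{so that}\qquad\sum_j\mu_j\ls q^{-0.3},\qquad\sum_j(q/\xi_j)^{1/2}\mu_j=\ngl .
\end{equation}

Let $\Phi\in H^2$ be supported in $[-1,1]\times[0,N]$. For any $\varsigma\in\Sp$, with components $p,\tau,\rho$, integration by parts and~\eqref{eq:divr} give
\begin{equation}\label{eq:T}
\begin{aligned}
 \T(\varsigma;W,\Phi)={}&\iint\rho W^\flat_x\Phi_x+\tau(W^\flat_x\Phi_Y-W^\flat_{xY}\Phi)-V(p\Phi_{YY}+2\tau\Phi_{xY}+\rho\Phi_{xx})\\
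 &+\iint\frac{2\ell}r\tau(W^\flat_Y\Phi+V\Phi_Y)-\eps^2\ell rpV\Phi_x .
\end{aligned}
\end{equation}
For the part $W^\flat$ we used $pW^\flat_Y\Phi_Y=p(W^\flat_Y\Phi)_Y$. The identity holds for any splitting of a bounded $W^{1,4}$ function in which the first part is affine in $Y$. There are no boundary terms at $r=R_{in}$, because~\eqref{eq:divr} holds across that circle.

\medskip
\noindent{\bf Step 4: What the equation says about the resonance.}
Fix $i\in\{1,\dots,N\}$ and define
\[
 \Phi_0=ag_i,\qquad F_0=\langle G,\Phi_0\rangle=a\int Wg_i''\ud Y,\qquad\vv=-T^{-1}aPg_i'',\qquad\vv_j=\Pi_j\vv .
\]
The function $F_0$ is the resonance of the basic perturbation $\Phi_0$ with $W$. We will show that
\begin{equation}\label{eq:res}
 \|\Pi_jF_0'-\langle G,\vv_j\rangle\|\ls\mu_j .
\end{equation}

Split $aP$ into its projection onto functions affine in $Y$ and a remainder, which is determined by $(aP)_{YY}$. By Step~2 this gives
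\begin{equation}\label{eq:vsplit}
 \vv=\vv^\flat+\vv'+\partial_x\vv'',\qquad\|\vv^\flat\|_{L^\infty\Hh}\ls1,\qquad\|\vv'\|_{L^2\Hh}+\|\vv''\|_{L^2\Hh}\ls\eps .
\end{equation}
By Bernstein's inequality and~\eqref{eq:PYY},
\begin{equation}\label{eq:vj}
 \|\vv_j\|_{L^2\Hh}\ls1,\qquad\|\vv_j\|_{L^\infty\Hh}\ls1+\eps\xi_j^{3/2},\qquad\sum_j\|\Pi_j(aP)_{YY}\|^2\lesssim\frac\Lambda{M^2}+\ngl .
\end{equation}

We claim that for every smooth periodic $z(x)$,
\begin{equation}\label{eq:weak}
 \Big|\int z'\,(F_0'-\langle G,\vv\rangle)\ud x\Big|\ls\|z\|_{L^3}+\eps\|z\|_{W^{1,\infty}}+\eps^2\|z''\| .
\end{equation}
The pairing $\langle G,\vv\rangle$ makes sense as a distribution, since $G\in H^1_x\Hh$.

To prove the claim, put $f=g_i''$ and use $Q(W,zaf)=0$, together with~\eqref{eq:T} for $\sigma'$. We call a term an error if it is controlled by the right side of~\eqref{eq:weak}. By~\eqref{eq:g1} and~\eqref{eq:g3}:
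\begin{itemize}
\item The tension term equals $T\int z'F_0'$ plus an error. (Integrate by parts in the term containing $a'z'$.)
\item The bending term is an error. So are all terms containing $\eps^2p$ or $\rho$, except $\rho Vz''af$.
\item The terms in which $\tau z$ multiplies $V$ or $\ell W^\flat_Y$ are errors.
\item The term $\tau za(W^\flat_xf'-W^\flat_{xY}f)$ is an error. To see this, write $\tau=-P_Y+\tau^\natural$ on $\supp a$, integrate by parts in $Y$, and use the $L^\infty_xL^1_Y$ bound on $P$.
\end{itemize}
Three terms remain. By~\eqref{eq:P} and~\eqref{eq:PYY}, they are
\begin{align*}
 -\iint Vp\,zaf''&=\iint z'aVPf''+\iint z(aV)_xPf'',\\
 -2\iint V\tau\,z'af'&=2\iint z'aVP_Yf'+2\iint z(aV\tau^\natural)_xf',\\
 -\iint V\rho\,z''af&=\iint z'V(aP)_{YY}f+O_*(\eps\|z\|_{W^{1,\infty}}).
\end{align*}
The last term in each line is an error; in the first line this follows from~\eqref{eq:P6} and H\"older's inequality. The leading terms add up to $\iint z'V(aPf)_{YY}=-T\int z'\langle G,\vv\rangle$. This proves~\eqref{eq:weak}.

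Now take $z=\partial_x^{-1}\Pi_jz_0$ with $\|z_0\|=1$. Bernstein's inequality gives $\|\Pi_jF_0'-\Pi_j\langle G,\vv\rangle\|\ls\mu_j$. It remains to commute $\Pi_j$ with $G$, for which we use~\eqref{eq:vsplit} and Lemma~\ref{lm:comm}. The part $\vv^\flat$ contributes $O_*(\xi_j^{-1})$, and $\vv'$ contributes $O_*(\eps)$. The last part contributes $[\partial_x\Pi_j,G]\vv''-\Pi_j\langle G_x,\vv''\rangle$, which is $O_*(\eps\xi_j^{1/2})$. This proves~\eqref{eq:res}.

We record a consequence. We have $F_0'=a\int W_xg_i''+a'\int Vg_i''$. The second term is $O_*(1)$ in $H^1$, so its frequencies above $n_0/2$ are negligible. Hence
\begin{equation}\label{eq:Gv}
 \sum_j\|\langle G,\vv_j\rangle\|^2\lesssim\Lambda+\ngl .
\end{equation}

\medskip
\noindent{\bf Step 5: The corrected perturbation.}
Let $\mathbf e=G/|G|_\Hh$, with $\mathbf e=0$ where $G=0$. Define, pointwise in $x$,
\[
 \lambda=\min\{1,\ M^{1/2}|G|_\Hh^{-2}\},\qquad\alpha_j=\langle\mathbf e,\vv_j\rangle,\qquad\yy_j=\lambda\vv_j-(1+\lambda)\alpha_j\mathbf e .
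\]
Where $\lambda=1$, the vector $\yy_j$ is the reflection of $\vv_j$ in the hyperplane $G^\perp$. The factor $\lambda$ damps the response where the existing wrinkles are large. In all cases
\begin{equation}\label{eq:refl}
 \langle G,\yy_j\rangle=-\langle G,\vv_j\rangle,\qquad|\yy_j|_\Hh\le3|\vv_j|_\Hh .
\end{equation}
No regularity of $\mathbf e$ is needed. Our perturbation is
\[
 \Phi=\Phi_0+\Psi,\qquad\Psi=\zeta_1\sum_j\partial_x^{-1}\Pi_j\yy_j .
\]
It belongs to $H^2$ and is supported in $[-1,1]\times[0,N]$.

Since $\vv$ is supported in $\supp a$ and $n_0d^{1/2}\ge q^{1/4}$, the kernels of the multipliers have decayed faster than any power of $q$ where $\zeta_1\ne1$. Omitting $\zeta_1$ thus changes $\Psi$ by $O_*(q^{-10})$ in $W^{2,\infty}_x\Hh$, and we do so in the estimates. By~\eqref{eq:vj},
\begin{equation}\label{eq:Psi}
 \|\Psi\|_{L^\infty\Hh}\ls q^{-0.3},\qquad\|\Psi_x\|_{L^2\Hh}\ls1,\qquad\|\Psi_x\|_{L^\infty\Hh}\ls q^{1/2},\qquad\|\Psi_{xx}\|_{L^2\Hh}\ls q .
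\end{equation}

We now estimate $Q(\Phi,\Phi)$. For an upper bound we may extend the tension and bending integrals to all $|x|<4$. Let $\tilde Q$ be the resulting form.

First, by~\eqref{eq:neg}, $\tilde Q(\Phi_0,\Phi_0)\le-K+C+o(1)$. Here the shear term $\iint\tau aa'(g_i^2)'$ is $O_*(\eps)$, by the second equation in~\eqref{eq:divr}.

Second, $\tilde Q(\Psi,\Psi)=T\|\Psi_x\|^2+\ngl$. This follows from~\eqref{eq:g1} and~\eqref{eq:Psi}, after writing $\iint p\Psi_Y^2=-2\iint P\Psi_Y\Psi_{xY}$.

Third, consider the cross term. Its tension part equals $-T\iint a''g_i\Psi$ and is negligible. By~\eqref{eq:Psi}, the only other terms that are not negligible are
\[
 \iint pag_i'\Psi_Y=\iint a(Pg_i')_Y\Psi_x+\ngl,\qquad\iint\tau ag_i'\Psi_x=-\iint aP_Yg_i'\Psi_x+\ngl .
\]
Here we used~\eqref{eq:P}, and we integrated by parts in $x$ in the term containing $\tau^\natural$. So $\tilde Q(\Phi_0,\Psi)=-T\int(\vv,\Psi_x)\ud x+\ngl$.

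Since $\sum\Pi_j^2\le1$, we have $\|\sum\Pi_j\yy_j\|^2\le\sum\|\yy_j\|^2$. Altogether,
\begin{equation}\label{eq:Q1}
 Q(\Phi,\Phi)\le-K+C+o(1)+T\sum_j\int|\yy_j|^2-2(\yy_j,\vv_j)\ud x .
\end{equation}
Since $|\mathbf e|\le1$, the integrand satisfies
\[
 |\yy_j|^2-2(\yy_j,\vv_j)\le-\lambda|\vv_j|^2+2|\alpha_j||\vv_j|+4\alpha_j^2\le-\tfrac12\lambda|\vv_j|^2+6\alpha_j^2/\lambda .
\]

We restore the superscript $i$ and sum over it. Where $\lambda<1$, we have $\alpha_j^2/\lambda=M^{-1/2}\langle G,\vv_j\rangle^2$, which is controlled by~\eqref{eq:Gv}. Where $\lambda=1$, we use that $\vv_j^1,\dots,\vv_j^N$ have disjoint supports in $Y$. Bessel's inequality and~\eqref{eq:N} then give
\begin{equation}\label{eq:bessel}
 \sum_i(\alpha_j^i)^2\le\max_i|\vv_j^i|_\Hh^2\le\frac1{24}\sum_i|\vv_j^i|^2+C|\Pi_j(aP)_{YY}|^2 .
\end{equation}
Put $\Gamma=\sum_{i,j}\int\lambda|\vv_j^i|^2\ud x$. By~\eqref{eq:vj} and~\eqref{eq:Q1},
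\begin{equation}\label{eq:Q}
 \sum_{i=1}^NQ(\Phi^i,\Phi^i)\le N(C-K)-\frac T4\Gamma+\frac{C\Lambda}{M^{1/2}}+o(1).
\end{equation}

\medskip
\noindent{\bf Step 6: The geometric stiffness.}
Fix $i$ again. Let $\varsigma\in\Sp$ have rescaled norm at most one, with components $p^*,\tau^*,\rho^*$, and put $\bar p(x)=\fint_0^Np^*\ud Y$. We will prove that
\begin{equation}\label{eq:stiff}
 \Big|\T(\varsigma;W,\Phi)+\int\bar p\,\zeta_2\Pi_{low}F_0\ud x\Big|\lesssim M^{-1/2}Z+M^2\omega^{1/2}+(\Lambda\omega)^{1/4}+\ngl ,
\end{equation}
where $Z^2=\sum_j\int|G|_\Hh^2|\yy_j|_\Hh^2\ud x\ls1$.

We use two tools. The first is Lemma~\ref{lm:trace}. After rescaling, it gives for $f(x)$ and $f(x,Y)$ with compact support in $|x|<4$
\begin{equation}\label{eq:trace}
 \Big|\int\bar pf\Big|\lesssim(q\|f\|\|f_x\|)^{1/2},\qquad\Big|\iint\tau^*f\Big|\lesssim(\eps\|f\|\|f_x\|)^{1/2}.
\end{equation}
The second separates the mean in $Y$. Given $f(x,Y)$, let $\bar f=\int_0^Nf\ud Y$ and $U[f]=\int_0^Y(f-\bar f/N)\ud Y'$. Then~\eqref{eq:divr} gives
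\begin{equation}\label{eq:mean}
 \iint p^*f=\int\bar p\bar f-\iint\tau^*\Big(U[f_x]-\frac{2\ell}rU[f]\Big),\qquad\sup_Y|U[f]|\le2\|f\|_{L^1_Y}.
\end{equation}

\emph{The contribution of $\Phi_0$.} For $W^{hi}$, use~\eqref{eq:T} with the affine part set to zero. The result is at most $Cq\|W^{hi}\|+\ngl\le C\omega^{1/2}+\ngl$.

For $W^{lo}$, use~\eqref{eq:T}, and apply~\eqref{eq:mean} to its leading $p^*$ term. The mean part is $-\int\bar p\,a\int W^{lo}g_i''$, which differs from $-\int\bar pF_0$ by at most $C\omega^{1/2}$. The terms with $\rho^*$ or $\eps^2p^*$ are $O_*(\eps)$. In the remaining terms $\tau^*$ multiplies a function $f$ of one of two kinds:
\begin{itemize}
\item $f$ is $a$ times a bounded linear expression in $W^{lo}_x(x,\cdot)$. Then $\|f\|\lesssim\Lambda^{1/2}$ and $\|f_x\|\lesssim q\omega^{1/2}+O_*(1)$.
\item $f$ is $O_*(1)$ in $H^1_xL^2_Y$.
\end{itemize}
By~\eqref{eq:trace} these contribute at most $C(\Lambda\omega)^{1/4}+\ngl$.

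\emph{The contribution of $\Psi$.} Commute $|G|_\Hh$ with $\Pi_j$ and with $\partial_x\Pi_j$. By Lemma~\ref{lm:comm}, \eqref{eq:vj} and $\xi_j\le q/M$,
\begin{equation}\label{eq:GPsi}
 \big\||G|_\Hh\Psi_x\big\|_{L^2\Hh}\lesssim Z+O_*(q^{-0.3}),\qquad\eps\big\||G|_\Hh\Psi_{xx}\big\|_{L^2\Hh}\lesssim Z/M+O_*(q^{-0.3}).
\end{equation}
Again use~\eqref{eq:T} and~\eqref{eq:mean}. By~\eqref{eq:Psi}, the following are negligible: the terms containing $W^\flat$, the second line of~\eqref{eq:T}, and the terms containing $U[V\Psi_{YY}]$ or $U[V_x\Psi_{YY}]$. What remains is
\[
 -\int\bar p\,\langle G,\Psi\rangle+\iint\tau^*f-\iint\rho^*V\Psi_{xx},\qquad f=U[V\Psi_{xYY}]-2V\Psi_{xY}.
\]
Now $\|f\|$ is controlled by the first quantity in~\eqref{eq:GPsi}. Next, $\eps\|f_x\|$ is controlled by the second quantity plus $\eps\|V_x\|\|\Psi_x\|_{L^\infty\Hh}\ls q^{-1/2}$. The $\rho^*$ term is also controlled by the second quantity. So, by~\eqref{eq:trace}, the last two integrals are at most $CM^{-1/2}Z+\ngl$.

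\emph{The mean parts.} They add up to $-\int\bar p\,\zeta_2F$, where $F=F_0+\langle G,\Psi\rangle$. By~\eqref{eq:refl},
\begin{gather*}
 F=\Pi_{low}F_0+\Pi_{top}F_0+\sum_jR_j,\\
 R_j=\partial_x^{-1}\Pi_j\big(\Pi_jF_0'-\langle G,\vv_j\rangle\big)+\big(\langle G,\partial_x^{-1}\Pi_j\yy_j\rangle-\partial_x^{-1}\Pi_j\langle G,\yy_j\rangle\big).
\end{gather*}
This is the cancellation for which $\Psi$ was designed. By~\eqref{eq:res}, \eqref{eq:vj} and Lemma~\ref{lm:comm}, we have $\|R_j\|\ls\mu_j/\xi_j$ and $\|R_j'\|\ls\mu_j$. So, by~\eqref{eq:trace} and~\eqref{eq:mu}, the $R_j$ contribute a negligible amount. The top frequencies contribute at most
\[
 Cq\|\Pi_{top}F_0\|\lesssim q\|W^{hi}\|+q(M\eps)^2\Big\|\Big(a\int W^{lo}g_i''\ud Y\Big)''\Big\|\lesssim M^2\omega^{1/2}+\ngl .
\]
This proves~\eqref{eq:stiff}.

\medskip
\noindent{\bf Step 7: Choice of the parameters.}
Let $\T^i\in\Sp^*$ be the functional inside the absolute value in~\eqref{eq:stiff}. Since $\lambda|G|_\Hh^2\le M^{1/2}$,
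\[
 |G|_\Hh^2|\yy_j|_\Hh^2\lesssim M^{1/2}\lambda|\vv_j|_\Hh^2+\langle G,\vv_j\rangle^2 .
\]
By~\eqref{eq:bessel}, \eqref{eq:vj} and~\eqref{eq:Gv}, it follows that $\sum_iZ_i^2\lesssim M^{1/2}\Gamma+\Lambda+\ngl$. Combining this with~\eqref{eq:Q}, \eqref{eq:stiff} and~\eqref{eq:g2}, and recalling that $\Lambda=K/\eta$, we obtain
\begin{align*}
 \sum_{i=1}^N\Big(Q(\Phi^i,\Phi^i)+16C_0\|\T^i\|^2\Big)\le{}&N(C-K)-\Big(\frac T4-\frac C{M^{1/2}}\Big)\Gamma\\
 &+\frac{CK}\eta\Big(\frac1{M^{1/2}}+\frac{M^4}{M_1}+\frac1{M_1^{1/2}}\Big)+o(1).
\end{align*}
Choose $K_0$, then $M$, then $M_1$, so that the right side is at most $-NK/2$ for small $s$. In each good strip we then select one index $i$ for which
\begin{equation}\label{eq:one}
 Q(\Phi^i,\Phi^i)+16C_0\|\T^i\|^2\le-K/2 .
\end{equation}

\medskip
\noindent{\bf Step 8: Counting dimensions.}
It remains to remove the functionals $\varsigma\mapsto\int\bar pf$, where $f=\zeta_2\Pi_{low}F_0$. These functions $f$ depend on the strip, but they all lie in one space of dimension $O(n_0)$, and $\|f\|_{H^2}\ls n_0$.

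By~\eqref{eq:divr}, the function $Y\mapsto\int p^*f\ud x$ has second derivative of size $C\eps\|f\|_{H^2}$ in $L^2$. Expand it to first order at one end of the run of $n_1$ strips chosen in Step~1. The remainder on the run is
\[
 O_*(n_1^{3/2}\eps n_0)=O_*(q^{-0.02}).
\]
So, up to negligible errors, all our low-frequency functionals lie in a single subspace $\mathcal F\subset\Sp^*$ of dimension $O(n_0)$.

Let $\Phi_1,\dots,\Phi_n$, with $n\ge n_1/4$, be the selected perturbations in the good strips of the run. By~\eqref{eq:one}, after multiplying each by a constant we have
\[
 Q(\Phi_l,\Phi_l)=-1,\qquad\T(\cdot\,;W,\Phi_l)=\T'_l+\T''_l,\qquad\T'_l\in\mathcal F,\qquad C_0\|\T''_l\|^2\le1/8 .
\]
The $\Phi_l$ have disjoint supports, so $Q$ takes the value $-|\mathbf c|^2$ on $\sum c_l\Phi_l$, where $\mathbf c\in\R^n$.

The quadratic form $\mathbf c\mapsto C_0\|\sum c_l\T''_l\|^2$ has trace at most $n/8$. It is therefore bounded by $|\mathbf c|^2/2$ on a subspace of codimension at most $n/4$. The condition $\sum c_l\T'_l=0$ imposes $O(n_0)=o(n)$ further constraints. By~\eqref{eq:hessr}, $H$ is negative definite on a space of dimension at least $n/2\ge q^{0.4}/8$. This exceeds $m$ if $s_0$ is small. \qed

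\section{Discussion}\label{sec:disc}

We have shown that the stretched annulus has no stable states of anomalously high energy. Whichever stable equilibrium the sheet reaches, its excess energy is comparable to that of the ground state. In the mean-square sense of~\eqref{eq:scales}, so are the amplitude and wavelength of its wrinkles. In particular the stress approaches that of tension field theory at the rate $h^{1/2}$. Also, every sequence of stable equilibria satisfies the energy bound under which the compactness theorem of~\cite{Ma} is formulated.

We have not shown that stable states attain the optimal prefactor, that is, $E_h=\min E_h+o(h)$. Our perturbations have a wavenumber chosen by a pigeonhole argument, whose only purpose is to make $\omega$ in~\eqref{eq:g2} small. To test stability at a prescribed wavenumber by this method, one would need to know that $w_r$ carries only $o(h)$ of energy at radial frequencies near $h^{-1/2}$.

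The proof of Lemma~\ref{lm:key} is local. It uses the geometry mainly through the fact that the tension lines are straight, so it may be useful for other loadings. On the other hand, Lemma~\ref{lm:identity} depends on the quadratic structure of the F\"oppl--von K\'arm\'an strain. Our theorem does not cover the nonlinear three-dimensional energy treated in~\cite{BK}.

\section*{Appendix}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

We prove the two standard estimates used in Section~\ref{sec:proof}.

\begin{lemma}\label{lm:trace}
Let $\varsigma\in\Sp$. For almost every $\theta$ and every compactly supported $f\in H^1((0,\infty);\R^2)$,
\[
 \Big|\int\varsigma(r,\theta)e_\theta\cdot f(r)\ud r\Big|\lesssim\|\varsigma\|\,(\|f\|\|f'\|)^{1/2}.
\]
\end{lemma}

\begin{proof}
By mollification and Fubini's theorem, we may assume that $\varsigma$ is smooth, compactly supported and divergence free in $\R^2$. Extend $f$ by zero to the line containing the ray, and then harmonically to a half-plane. Up to sign, the integral equals that of $\varsigma:\nabla f$ over the half-plane. The Dirichlet integral of the extension is a constant times $\int|\xi||\hat f|^2\ud\xi\lesssim\|f\|\|f'\|$.
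\end{proof}

\begin{lemma}\label{lm:comm}
Let $G$ be an $H^1$ function on the circle, scalar or $\Hh$-valued, acting by multiplication or by the inner product. For $l\in\{-1,0,1\}$,
\[
 \|[\partial_x^l\Pi_j,G]\yy\|_{L^2}\lesssim\xi_j^l\,\|G_x\|_{L^2}\min\big\{\xi_j^{-1}\|\yy\|_{L^\infty},\ \xi_j^{-1/2}\|\yy\|_{L^2}\big\}.
\]
\end{lemma}

\begin{proof}
The commutator equals $\int\kappa(t)\,(G(x-t)-G(x))\,\yy(x-t)\ud t$, where the kernel satisfies $\int|\kappa(t)||t|^\alpha\ud t\lesssim\xi_j^{l-\alpha}$ for $0\le\alpha\le1$. The difference $G(\cdot-t)-G$ is at most $|t|\|G_x\|$ in $L^2$ and at most $|t|^{1/2}\|G_x\|$ in $L^\infty$.
\end{proof}

\end{document}
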